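\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\def\Ver{\operatorname{Ver}}
\def\rep{\operatorname{Rep}_\Bbbk}
\def\im{\operatorname{im}}
\def\tr{\operatorname{tr}}
\def\Mat{\operatorname{Mat}}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\MM{\mathcal M}
\def\ba{\mathbf a}
\def\mm{\mathbf m}
\def\eps{\epsilon}

\begin{document}

\title[The realization problem for Jordan types]{Constant values of OTI functors and the realization problem for Jordan types}
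\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, up to multiples and in every rank, the problem of Carlson, Friedlander and Pevtsova of determining the stable constant Jordan types of an elementary abelian $p$-group. Equivalently, we determine up to multiples which objects of $\Ver_p$ are the common value of all the OTI functors attached to shifted cyclic subgroups. The answer is the same in every rank at least two. The modules are built from ideals of a polynomial ring which are invariant under a non-reduced parabolic subgroup. We also find an obstruction modulo $p^2$, beyond those predicted by Rickard and Suslin, and show that it is sharp. In rank two this gives an exact classification of the types with large multiplicities whose block sizes form an interval.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$, and let $A$ be an elementary abelian $p$-group of rank $r\geq2$. Unless $|A|=4$, the category $\rep A$ is wild. Its objects are therefore studied through their restrictions to shifted cyclic subgroups, where only a Jordan type remains.

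Hone, Klein, Pauwels, Sherman, Yacobi and Zhang \cite{HKPSYZ} follow such a restriction by semisimplification, and obtain \emph{One Tree Island (OTI) functors} $\varphi_\ba:\rep A\to\Ver_p$. These functors drive their periodic equivalences for symmetric groups. Their branching theorem says that, on modules in the stable range, the generic $\varphi_\ba$ all take the same value, a sum of copies of the unit object. In this paper we ask which objects of $\Ver_p$ can be the value of \emph{all} the $\varphi_\ba$ on a single module.

\subsection{Which objects of $\Ver_p$ occur?}
Write $\Bbbk A=\Bbbk[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$, and put $z_\ba=\sum a_ix_i$ for $0\neq\ba\in\Bbbk^r$. If $z_\ba$ has $m_i$ Jordan blocks of size $i$ on $M$, then
\[
\varphi_\ba(M)\cong L_1^{\oplus m_1}\oplus\dots\oplus L_{p-1}^{\oplus m_{p-1}},
\]
where the $L_i$ are the simple objects of $\Ver_p$. We record this object as the \emph{type} $\mm=\sum_{i=1}^{p-1}m_i[i]$. It is independent of $\ba$ exactly when $M$ has \emph{constant Jordan type} in the sense of \cite{CFP}. We call $\mm$ \emph{realizable} if it arises from such a module.

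The problem of finding the realizable types was raised by Carlson, Friedlander and Pevtsova \cite[\S9]{CFP}, and is a main theme of Benson's book \cite{Bbook}. To describe what was expected, call a maximal interval $[u,v]$ in the support $\{i:m_i\neq0\}$ a \emph{component} of $\mm$. Its \emph{weight} is $m_u+\dots+m_v$, and it is \emph{interior} if $2\leq u\leq v\leq p-2$. Conjectures of Suslin and Rickard (see \cite{Bbook}) predict that a realizable type satisfies, respectively:
\begin{enumerate}
\item[(S)] no interior component is a single point;
\item[(R)] every interior component has weight divisible by $p$.
\end{enumerate}

Earlier work is mostly about non-existence. Benson excluded the types $[j]$ with $2\leq j\leq p-2$ \cite{B1}, and proved Rickard's conjecture for modules with no blocks of size one \cite{B2}. Baland studied types with two blocks \cite{Ba}. On the side of existence there are the modules of \cite{CFS}, Bissinger's classification in Loewy length two \cite{Bi}, and the realization of vector bundles by modules of type $m[1]$ due to Benson and Pevtsova \cite{BP}. The difficulty lies in the interior components. The standard examples of these are radical subquotients of $\Bbbk A$ in rank two, whose block sizes spread over a wide interval.

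\subsection{Realization up to multiples}
Our first theorem solves the problem up to multiples.

\begin{thmA}\label{A}
For every $r\geq2$, the following are equivalent for a type $\mm$:
\begin{enumerate}
\item some positive multiple of $\mm$ is realizable;
\item $N\mm$ is realizable for all sufficiently large $N$ divisible by $p^{2r-2}$;
\item $\mm$ satisfies \textup{(S)}.
\end{enumerate}
\end{thmA}

In particular, the possible sets of non-projective block sizes do not depend on the rank, and once this set is fixed the ratios of the multiplicities are arbitrary. For instance, any two consecutive sizes below $p$ are the only non-projective sizes of some module, in every rank.

\subsection{A second congruence}
The modulus $p^2$ which appears in Theorem \ref{A} for $r=2$ cannot in general be lowered. Call an interval $[u,v]\subseteq[1,p-1]$ \emph{short} if it has fewer elements than its distance from $\{0,p\}$, that is, if
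\[
v-u+1<\min(u,p-v).
\]

\begin{thmA}\label{B}
Let $r\geq2$, and let $M$ be a nonzero module of constant Jordan type whose non-projective blocks all have size in $[u,v]\subseteq[1,p-1]$.
\begin{enumerate}
\item If $[u,v]$ is short, then the number of non-projective blocks is divisible by $p^2$.
\item If $M$ has no blocks of size $p$, then $v\geq2u-1$.
\end{enumerate}
\end{thmA}

By part (1), conditions (S) and (R) do not imply realizability when $p\geq7$, however large the multiplicities are. By part (2), a type supported on a short interval can only be realized in the presence of projective blocks.

\subsection{The classification in rank two}
In rank two the constructions meet the obstructions.

\begin{thmA}\label{C}
Let $r=2$, and let $\mm$ be a type whose nonzero multiplicities are at least $6p^2$. If $\mm$ satisfies \textup{(S)} and \textup{(R)}, and every short component has weight divisible by $p^2$, then $\mm$ is realizable. These conditions are also necessary if the support of $\mm$ is an interval, or if $\mm$ has no short component.
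\end{thmA}

For two block sizes the bound is slightly better, see Proposition \ref{twosizes}.

\begin{cor*}
Let $r=2$, $3\leq j\leq p-4$ and $a,b\geq2p^2$. Then $a[j]+b[j+1]$ is realizable if and only if $p^2$ divides $a+b$.
\end{cor*}

Three questions are not settled here. We do not treat small multiplicities, and we do not find the optimal modulus for $r\geq3$. In rank two, we do not decide when the congruence modulo $p^2$ persists for a short component accompanied by other components. It can fail, see Example \ref{seven}, which also completes the classification for large multiplicities when $r=2$ and $p\leq7$.

\subsection{Methods}
To realize a type, it is enough to find a vector bundle of modules on projective space such that $z_\ba$ has that type on the single fibre over the Frobenius image of $\ba$. For bundles with trivial action this is the realization theorem of \cite{BP}, which is the closest earlier result. Our proof of the general case uses the Koszul dg algebra of $\Bbbk A$, a device familiar from \cite{BIK}. Homogeneous bundles then reduce the problem to the combinatorics of monomial ideals.

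The obstructions come from a regularized determinant of $1+\eps y/x$, where $x,y$ are linear forms in the $x_i$. Conditions (S) and (R) are two degenerate cases, and we include their short proofs to keep the paper self-contained. The contribution of the paper is the existence theory and Theorem \ref{B}.

\subsection{Roadmap}
Section \ref{prelim} fixes notation and recalls standard examples. Section \ref{global} turns bundles of modules into modules. Section \ref{stairs} constructs the required ideals. Section \ref{obstr} introduces the determinant and proves Theorem \ref{B}. Theorems \ref{A} and \ref{C} are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Modules over $\Bbbk A$ are finite-dimensional, and $0\in\N$. We write $V$ for the span of $x_1,\dots,x_r$, and $S=\Bbbk[x_1,\dots,x_r]$ for its symmetric algebra. Let $\PP$ be the variety of lines in $V$, with homogeneous coordinates $t_1,\dots,t_r$, so that $[\ba]$ is the line $\Bbbk z_\ba$. The Frobenius morphism $F:\PP\to\PP$ is given by $F[\ba]=[a_1^p:\dots:a_r^p]$.

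The algebra $\Bbbk A$ is free over $R_\ba=\Bbbk[z_\ba]/(z_\ba^p)$. Hence the Heller shift $\Omega$ preserves constant Jordan type, and acts on types by $[i]\mapsto[p-i]$. Realizable types are also closed under addition.

\begin{lemma}\label{normal}
Let $M$ have constant Jordan type, and let $x,y\in V$ be linearly independent. Then $X=x+\lambda y$ has a Jordan basis on $M\otimes\Bbbk[\lambda]$. In particular, $X$ is conjugate to $x$ over $\Bbbk[\lambda]$.
\end{lemma}

\begin{proof}
Each $X^i$ has constant rank, so $\im X^i$ is a direct summand whose formation commutes with specialization. The same then holds for $\ker X\cap\im X^i$, which is the kernel of the surjection $\im X^i\to\im X^{i+1}$. Choose a basis of $\ker X$ adapted to this flag of summands. For each basis vector in $\im X^{i-1}$ but not in $\im X^i$, choose a preimage $e$ under $X^{i-1}$. The resulting vectors $e,Xe,\dots,X^{i-1}e$ form a basis in every fibre, and hence a basis.
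\end{proof}

\subsection{Standard examples}
Modules of the following two kinds are well known, compare \cite{CFS,Bbook}.

\begin{lemma}\label{boundary}
A type with support $[1,v]$ or $[u,p-1]$ is realizable if its nonzero multiplicities are at least $r-1$.
\end{lemma}

\begin{proof}
Applying $\Omega$, we may assume that the support is $[1,v]$. For $0\leq d<v$, let $M_d$ be the space of polynomials in $\tau$ of degree less than $m_v+\dots+m_{v-d}$. Let $x_i:M_d\to M_{d+1}$ be multiplication by $\tau^{i-1}$ for $d<v-1$, and let $x_iM_{v-1}=0$. This defines a $\Bbbk A$-module. Every $z_\ba$ is injective on $M_d$ for $d<v-1$. So exactly $m_{v-d}$ blocks start in degree $d$, and they have size $v-d$.
\end{proof}

\begin{lemma}\label{slice}
Let $r=2$ and $2\leq u<v\leq p-2$. If $[u,v]$ is not short, then some realizable type supported in $[u,v]$ has exactly $p$ blocks.
\end{lemma}

\begin{proof}
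Applying $\Omega$, we may assume that $v\geq2u-1$. Take the subquotient of $\Bbbk A$ in degrees $p-u,\dots,p+u-2$. It is $GL(V)$-equivariant, so it has constant Jordan type. The blocks of $x_1$ are indexed by the exponent $l\in[0,p-1]$ of $x_2$, and occupy the degrees $[l,l+p-1]\cap[p-u,p+u-2]$. Since $2u-1<p$, their sizes lie in $[u,2u-1]$.
\end{proof}

\section{From bundles of modules to modules}\label{global}

\subsection{Globalization}
By a \emph{bundle of modules} we mean a vector bundle $\MM$ on $\PP$ with an $\OO$-linear action of $\Bbbk A$. Its fibres need not have constant Jordan type.

\begin{thm}\label{globalize}
For every bundle of modules $\MM$, there is a $\Bbbk A$-module $M$ such that
\[
\varphi_\ba(M)\cong\varphi_\ba\bigl(\MM|_{F[\ba]}\bigr)\qquad\text{for all }\ba\neq0.
\]
\end{thm}

\begin{proof}
Twisting by a line bundle does not change the isomorphism classes of the fibres, so we may assume that $\MM$ is $0$-regular. By \cite[\S8]{Q}, a $0$-regular bundle has a functorial resolution
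\[
0\to N_{r-1}\otimes\OO(1-r)\to\dots\to N_1\otimes\OO(-1)\to N_0\otimes\OO\to\MM\to0,
\]
with each $N_j$ a finite-dimensional vector space. By functoriality the $N_j$ are $\Bbbk A$-modules, and the differential is $\sum t_i\xi_i$ for $\Bbbk A$-linear maps $\xi_i:N_j\to N_{j-1}$. Its square is zero, so the $\xi_i$ satisfy the relations of an exterior algebra.

Let $K=S\otimes\Lambda(\xi_1,\dots,\xi_r)$ be the Koszul dg algebra, with $\xi_i$ in cohomological degree $-1$ and $d\xi_i=x_i^p$. Place $N_j$ in degree $j$, and give $N=\bigoplus N_j$ the \emph{zero} differential. Since each $x_i^p$ kills $N$, this is a dg $K$-module. The map $K\to\Bbbk A$ is a quasi-isomorphism, so $N$ determines an object of $\mathbf D^b(\rep A)$. For a finite-dimensional self-injective algebra, the quotient of the bounded derived category by the perfect complexes is the stable module category \cite{Ri}. Let $M$ be a module representing $N$ in this quotient.

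Fix $\ba$, and let $K_\ba=\Bbbk[z]\otimes\Lambda(\xi)$ with $d\xi=z^p$. The assignment
\[
z\mapsto z_\ba,\qquad\xi\mapsto\sum a_i^p\xi_i
\]
is a map of dg algebras $K_\ba\to K$. It lies over $R_\ba\to\Bbbk A$, and $K_\ba\to R_\ba$ is again a quasi-isomorphism. Restriction to $R_\ba$ preserves perfect complexes. Hence $M|_{R_\ba}$ is isomorphic to $N|_{K_\ba}$ modulo perfect objects.

The operator $\xi$ on $N$ is the differential of the resolution, evaluated at $F[\ba]$. The resolution consists of vector bundles, so it stays exact on this fibre. We therefore have a surjection of dg $K_\ba$-modules
\[
N\to N_0/\xi N_1=\MM|_{F[\ba]},
\]
and $\xi$ is exact on its kernel $N'$. It remains to see that $N'$ is perfect.

Let $Z$ be the top nonzero graded piece of $N'$. Then $\xi$ is injective on $Z$, and $z^pZ=0$. So $Z\oplus\xi Z$ is a dg submodule isomorphic to $K_\ba\otimes_{\Bbbk[z]}Z$. It is perfect, because $Z$ is perfect over $\Bbbk[z]$ and $K_\ba$ is a bounded complex of free $\Bbbk[z]$-modules. The operator $\xi$ is exact on the quotient, and we conclude by induction on the dimension.
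\end{proof}

\subsection{Homogeneous bundles}
Put $x=x_1$, and let $P\subset GL(V)$ be the stabilizer of the line $\Bbbk x$. Call a homogeneous ideal of $S$ \emph{invariant} if it is stable under the group $P$, and under the Lie algebra $\mathfrak{gl}(V)$ acting by derivations.

\begin{cor}\label{ideals}
Let $I'\subseteq I$ be invariant ideals such that $I/I'$ is finite-dimensional and killed by every $x_i^p$. Then the type of $x$ on $I/I'$ is realizable.
\end{cor}

\begin{proof}
For each degree $d$, the rule $gP\mapsto gI_d$ is an equivariant morphism from $\PP=GL(V)/P$ to a Grassmannian of subspaces of $S_d$. Its differential vanishes at the base point because $I_d$ is $\mathfrak{gl}(V)$-stable, and hence it vanishes everywhere. A local function on $\PP$ with zero differential is a $p$th power, so this morphism factors through $F$. We obtain a subbundle $\mathcal I_d\subseteq S_d\otimes\OO$ whose fibre at $F[\ba]$ is $gI_d$, for any $g$ with $gx=z_\ba$. Define $\mathcal I'_d$ in the same way.

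Checking on fibres, $\MM=\bigoplus_d\mathcal I_d/\mathcal I'_d$ is a vector bundle with an action of $S$. The ideal $(x_1^p,\dots,x_r^p)$ is $GL(V)$-stable, so it kills every fibre. Thus $\MM$ is a bundle of modules. The element $g$ intertwines the action of $x$ on $I/I'$ with that of $z_\ba$ on $gI/gI'=\MM|_{F[\ba]}$. Now apply Theorem \ref{globalize}.
\end{proof}

\section{Staircases and zigzags}\label{stairs}

In this section we put $n=r-1$, and write the variables as $x,y_1,\dots,y_n$. For $l\in\N^n$ we write $y^l=y_1^{l_1}\cdots y_n^{l_n}$ and $|l|=\sum l_i$. Fix a power $q>1$ of $p$ and an integer $c\geq1$, and set
\[
J=(y_1^q,\dots,y_n^q)^c,\qquad\Pi=\{l\in\N^n:y^l\notin J\}.
\]
Thus $\Pi=[0,q-1]^n$ if $c=1$, and $\Pi=[0,cq-1]$ if $n=1$.

\subsection{Staircases}
\begin{definition}
A \emph{staircase} is a function $s:\N\to\Z$ such that, for every $h$, either $s(h+1)=s(h)$, or else $s(h+1)=s(h)+1$ and $s(h)\equiv h\pmod p$. We write $I_s\subseteq S$ for the span of the monomials $x^iy^l$ with $i+|l|\geq s(|l|)$.
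\end{definition}

\begin{lemma}
For every staircase $s$, the space $I_s$ is an invariant ideal.
\end{lemma}

\begin{proof}
It is an ideal because $s(h+1)\leq s(h)+1$. The group $P$ and its Lie algebra preserve total degree and do not raise the degree in $y$. Since $s$ is nondecreasing, they preserve $I_s$. The remaining derivations $y_k\partial_x$ send $x^iy^l$ to $i\,x^{i-1}y^ly_k$. Suppose that $i>0$, that $x^iy^l\in I_s$ and that $x^{i-1}y^ly_k\notin I_s$. With $h=|l|$ this forces $i+h=s(h)<s(h+1)$, so the coefficient $i=s(h)-h$ is zero in $\Bbbk$.
\end{proof}

The ideal $J$ is not $P$-stable. The next proposition shows that it can nevertheless be used to truncate $I_s/I_t$, provided that $s$ climbs fast enough.

\begin{prop}\label{twostairs}
Let $s,t$ be staircases with $0<t-s<p$. Suppose that
\begin{enumerate}
\item $t(h+p)\leq s(h)+p$ for all $h\geq0$, and
\item $t(h-q)\leq s(h)$ for all $h\geq cq$.
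\end{enumerate}
Then the type $\sum_{l\in\Pi}[t(|l|)-s(|l|)]$ is realizable.
\end{prop}

\begin{proof}
Adding the same multiple of $p$ to $s$ and $t$, we may assume that $s(|l|)\geq|l|$ for all $l\in\Pi$. Set
\[
I=I_s,\qquad I'=I_t+(I_s\cap J).
\]
Then $I/I'$ has a basis consisting of the $x^iy^l$ with $l\in\Pi$ and $s(|l|)\leq i+|l|<t(|l|)$. So $x$ has the stated type on $I/I'$. By (1), multiplication by $x^p$ or by $y_k^p$ sends $I_s$ into $I_t$.

By Corollary \ref{ideals}, it remains to check that $I'$ is invariant. The ideal $J$ is stable under $\mathfrak{gl}(V)$ and under $GL_1\times GL_n\subset P$. So it suffices to show that a substitution $g:y_k\mapsto y_k+b_kx$ sends every monomial $x^iy^l\in I_s\cap J$ into $I'$.

Write $l=ql'+l''$ with $l',l''\in\N^n$ and $|l'|=c$, and put $h=|l|\geq cq$. Since $g(y_k^q)=y_k^q+b_k^qx^q$, we have
\[
g(x^iy^l)=y^{ql'}g(x^iy^{l''})+f,
\]
where every monomial of $f$ has some degree $h'\leq h-q$ in $y$. The first term lies in $I_s\cap J$. The monomials of $f$ have total degree $i+h\geq s(h)\geq t(h-q)\geq t(h')$, so they lie in $I_t$.
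\end{proof}

\subsection{Zigzags}
We now let the two staircases climb alternately. Fix $1\leq j\leq p-2$, and consider a sequence $\sigma:\N\to\{j,j+1\}$. A \emph{run} is a maximal interval on which $\sigma$ is constant. We call $h$ an \emph{ascent} if $\sigma(h+1)>\sigma(h)$, and a \emph{descent} if $\sigma(h+1)<\sigma(h)$.

\begin{prop}\label{zigzag}
Suppose that all runs of $\sigma$ are finite, and that:
\begin{enumerate}
\item apart from the first run, the runs of value $j+1$ have length congruent to $-j$, and the runs of value $j$ have length congruent to $j+1$, modulo $p$;
\item for every $h\geq cq$, the interval $[h-q,h-1]$ contains at least $p-1$ descents.
\end{enumerate}
Then the type $\sum_{l\in\Pi}[\sigma(|l|)]$ is realizable.
\end{prop}

\begin{proof}
Let $t$ increase by one at each ascent and be constant otherwise. Then $s=t-\sigma$ increases by one at each descent and is constant otherwise. These are staircases if $t(h)\equiv h$ at the ascents and $s(h)\equiv h$ at the descents. Choose $t(0)$ so that the relevant congruence holds at the end of the first run.

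If $t(h)\equiv h$ at an ascent $h$, then the next descent $h'$ satisfies
\[
h'\equiv h-j\equiv s(h)=s(h').
\]
If $s(h)\equiv h$ at a descent $h$, then the next ascent $h'$ satisfies
\[
h'\equiv h+j+1\equiv t(h)=t(h').
\]
So $s$ and $t$ are staircases, by induction.

The distance between consecutive ascents is at least $2$ and congruent to $1$ modulo $p$, so it exceeds $p$. Hence $t(h+p)\leq t(h)+1\leq s(h)+p$. For $h\geq cq$, condition (2) gives $s(h)\geq s(h-q)+p-1\geq t(h-q)$. Thus Proposition \ref{twostairs} applies.
\end{proof}

\begin{example}\label{periodic}
Let $c=1$ and $q=p^f$ with $f\geq2$. Put $\Lambda=p^{f-1}+1$, and let $\delta$ be either $p-j$ or $\Lambda-j-1$. Set $\sigma(h)=j+1$ if $h$ is congruent to one of $1,\dots,\delta$ modulo $\Lambda$, and $\sigma(h)=j$ otherwise. After the first, the runs have lengths $\delta\equiv-j$ and $\Lambda-\delta\equiv j+1$. There is one descent in each period, and $(p-1)\Lambda\leq q$. So Proposition \ref{zigzag} gives a realizable type with $q^n$ blocks, all of size $j$ or $j+1$. For $p=7$, $j=3$ and $r=f=2$, this type is $25[3]+24[4]$.
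\end{example}

\section{Obstructions}\label{obstr}

Restriction to a subgroup of rank two preserves a constant Jordan type. In this section we may therefore assume that $r=2$. We fix a module $M$ of constant Jordan type.

\subsection{Isolating an interval}
Let $2\leq w\leq u\leq v$. We say that $[u,v]$ is \emph{$w$-isolated} if every block size of $M$ outside $[u,v]$, including $p$, is at most $u-w$ or at least $v+w$. Assume this, and let $m$ be the number of blocks with size in $[u,v]$. For a module with an endomorphism $X$, put
\[
G(X)=\frac{\ker X^v}{\ker X^{u-w}+X^w\ker X^{v+w}}.
\]
This vanishes on a Jordan block of size at most $u-w$ or at least $v+w$. On a block with size in $[u,v]$, it is the cokernel of $X^w$.

Let $x,y$ be a basis of $V$. Then $G(x)$ is free of rank $m$ over $\Bbbk[X]/(X^w)$, where $X$ acts as $x$. By Lemma \ref{normal}, the subquotient $G(x+\lambda y)$ of $M\otimes\Bbbk[\lambda]$ is free of rank $m$ over $\Bbbk[\lambda][X]/(X^w)$, where $X$ acts as $x+\lambda y$, and its formation commutes with base change. Both subquotients carry an action of $\Bbbk A$ commuting with $X$.

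\subsection{A regularized determinant}
Fix an integer $e\geq1$ and a commutative $\Bbbk$-algebra $B$. Consider an endomorphism $\theta$ of a free $B[X]/(X^w)$-module of rank $m$. Lift its matrix to $Y\in\Mat_m(B[[X]])$, and put $Z=Y/X$. We call $\theta$ \emph{$e$-tame} if
\begin{equation}\label{tame}
X^{w-2}Z^k\in\Mat_m(B[[X]])\qquad\text{for }0\leq k<e.
\end{equation}

We work modulo $\eps^{e+1}$. The group $1+\eps B((X))[\eps]$ is the direct product of three subgroups, in which the coefficients of the positive powers of $\eps$ lie in
\[
X^{-1}B[X^{-1}],\qquad B,\qquad XB[[X]],
\]
respectively. This follows by induction on $e$, and is the factorization underlying the Contou-Carr\`ere symbol \cite{CC}. For an $e$-tame $\theta$, let $\chi_\theta(\eps)\in1+\eps B[\eps]$ be the middle factor of $\det(1+\eps Z)$.

\begin{lemma}\label{welldef}
Condition \eqref{tame} and the element $\chi_\theta$ do not depend on the basis or on the lift.
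\end{lemma}

\begin{proof}
A change of basis lifts to $GL_m(B[[X]])$, and so has no effect. Suppose that $Z$ satisfies \eqref{tame}. Another lift gives $Z'=Z+X^{w-1}\Delta$ with $\Delta\in\Mat_m(B[[X]])$. Then
\[
1+\eps Z'=(1+\eps Z)W,\qquad W=1+\eps X\sum_{k=0}^{e-1}(-\eps)^kX^{w-2}Z^k\Delta.
\]
The matrix $W$ has entries in $B[[X]][\eps]$ and is congruent to $1$ modulo $\eps X$. So $X^{w-2}(1+\eps Z')^{-1}$ has no pole modulo $\eps^e$, which is \eqref{tame} for $Z'$. Moreover, $\det W$ lies in the third subgroup.
\end{proof}

\begin{prop}\label{det}
Suppose that, for every basis $x,y$ of $V$, the action of $y$ on $G(x)$ is $e$-tame. Then $(1+\eta)^m=1$ in $\Bbbk[\eta]/(\eta^{e+1})$.
\end{prop}

\begin{proof}
Fix a basis $x,y$. The action of $y$ on $G(x+\lambda y)$ is $e$-tame over $\Bbbk[\lambda]$. Indeed, \eqref{tame} asks for the vanishing of certain polynomials in $\lambda$, and by Lemma \ref{welldef} they vanish at every point of $\Bbbk$. Let $Z$ be a corresponding matrix, and write $\chi\in1+\eps\Bbbk[\lambda][\eps]$ for the resulting invariant. In the same way, the action of $x$ on $G(\mu x+y)$ gives $\chi'\in1+\eps\Bbbk[\mu][\eps]$.

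Now put $\mu=\lambda^{-1}$ and $X=x+\lambda y$, so that $\mu x+y=\mu X$. Over $\Bbbk[\lambda^{\pm1}]$ the two subquotients coincide, and replacing $X$ by $\mu X$ preserves the three subgroups above. Since $x=X-\lambda y$, Lemma \ref{welldef} allows us to compute $\chi'$ from the matrix $Z'=\lambda-\lambda^2Z$. We have
\[
1+\mu\eta Z'=(1+\eta)\Bigl(1-\frac{\lambda\eta}{1+\eta}Z\Bigr).
\]
Taking determinants and then middle factors gives
\[
\chi'(\mu\eta)=(1+\eta)^m\,\chi\Bigl(\frac{-\lambda\eta}{1+\eta}\Bigr)\qquad\text{in }\Bbbk[\lambda^{\pm1}][\eta]/(\eta^{e+1}).
\]
The left side is $1$ plus terms of negative degree in $\lambda$. The right side is $(1+\eta)^m$ plus terms of positive degree in $\lambda$. The result follows.
\end{proof}

\begin{cor}\label{SR}
Every realizable type satisfies \textup{(R)} and \textup{(S)}.
\end{cor}

\begin{proof}
An interior component is $2$-isolated. Every endomorphism is $1$-tame, so Proposition \ref{det} gives $p\mid m$.

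Suppose that the component is a point $\{j\}$, and let $x,y$ be any basis of $V$. By Lemma \ref{normal} modulo $\lambda^2$, the operator $y$ on $M$ is a commutator with $x$. Hence $\tr(y\psi)=0$ for every $\psi$ commuting with $x$. Choose a Jordan decomposition for $x$, and let $\psi$ act by a matrix $\psi_0\in\Mat_m(\Bbbk)$ on the blocks of size $j$ and by zero on the others. We get $j\tr(Y(0)\psi_0)=0$ for all $\psi_0$, so $Y(0)=0$. Thus $Z$ has no pole, and $y$ is $e$-tame for every $e$. Proposition \ref{det} now gives $m=0$, a contradiction.
\end{proof}

\subsection{Removing the projective blocks}
Let $R=\Bbbk[X]/(X^p)$ and $R'=\Bbbk[X,\eps]/(X^p,\eps^p)$. By a \emph{pair} $(N,y)$ we mean a finite-dimensional $R$-module $N$ with an endomorphism $y$. Write $N_y$ for the $R'$-module $N\otimes\Bbbk[\eps]/(\eps^p)$ on which $X$ acts as $X+\eps y$. We call the pair \emph{rigid} if $N_y\cong N_0$. By Lemma \ref{normal}, the pair $(M,y)$ is rigid for every basis $x,y$ of $V$, where $X$ acts as $x$.

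\begin{lemma}\label{rigid}
Let $0\to N'\to N\to N''\to0$ be an exact sequence of pairs.
\begin{enumerate}
\item If $N'$ is free over $R$, then $N$ is rigid if and only if $N''$ is rigid.
\item If $N$ is free over $R$ and $N''$ is rigid, then $N'$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
If a pair $Q$ is free over $R$, then $Q_y$ is free over $R'$, by Nakayama's lemma and a dimension count. The algebra $R'$ is local and self-injective. So in (1) the modules $N_y$ and $N''_y$ are stably isomorphic, and in (2) the module $N'_y$ is stably isomorphic to $\Omega N''_y$. The same holds with $y$ replaced by $0$. Finally, stably isomorphic $R'$-modules of the same dimension are isomorphic, by the Krull--Schmidt theorem.
\end{proof}

\begin{lemma}\label{compress}
Let $(M,y)$ be a rigid pair, and let $M=N\oplus Q$ as $R$-modules, with $Q$ free. Let $\pi:M\to N$ be the projection, and put $y_N=\pi y|_N$. Then $(N,y_N)$ is rigid.
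\end{lemma}

\begin{proof}
Choose a surjection $\rho:Q'\to N$ with $Q'$ free, and lift $y_N$ to an endomorphism $y'$ of $Q'$. The map $y_N\pi-\pi y$ vanishes on $N$, so it factors through $Q$. It therefore equals $\rho\gamma$ for some $\gamma:M\to Q'$. Give $M\oplus Q'$ the endomorphism $(a,b)\mapsto(ya,\gamma a+y'b)$. The first projection and the map $(\pi,\rho)$ are then surjections of pairs onto $(M,y)$ and $(N,y_N)$. Their kernels are isomorphic to $Q'$ and $Q\oplus Q'$ as $R$-modules. Apply Lemma \ref{rigid}(1) twice.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Put $w=v-u+2$. For (1), shortness says that $w\leq u$ and $v+w\leq p$. For (2), assume for a contradiction that $v\leq2u-2$, that is, $w\leq u$. In both cases $[u,v]$ is $w$-isolated, and $m$ is the number of non-projective blocks.

Let $x,y$ be any basis of $V$, and let $X$ act as $x$. Write $M=N\oplus Q$, where $Q$ is free over $R$ and $N$ is the sum of the non-projective blocks. Present $N$ as $U/U'$ with $U=\Bbbk[[X]]^m$, and lift $y_N$ to an endomorphism $Y$ of $U$. Then $G(x)=U/X^wU$, and $y$ acts on it as $Y$. Put $Z=Y/X$.

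By Lemma \ref{compress} the pair $(N,y_N)$ is rigid. Since $X^vN=0$, it follows that $(X+\eps y_N)^v=0$ modulo $\eps^p$. As $v<p$, the binomial coefficients $\binom vk$ are nonzero for $0\leq k\leq v$. Hence
\begin{equation}\label{down}
X^vZ^kU\subseteq U'\qquad\text{for }0\leq k\leq v.
\end{equation}

(1) By Lemma \ref{rigid}(2), the pair $(U'/X^pU,Y)$ is rigid. It is killed by $X^{p-u}$. The same argument gives $X^{p-u}Z^kU'\subseteq X^pU$, that is,
\begin{equation}\label{up}
X^{-u}Z^kU'\subseteq U,
\end{equation}
for $0\leq k\leq p-u$. Composing \eqref{down} and \eqref{up}, we obtain
\[
X^{v-u}Z^kU\subseteq U\qquad\text{for }0\leq k\leq p+v-u.
\]
Since $v-u=w-2$, the action of $y$ is $p$-tame. By Proposition \ref{det} we have $(1+\eta)^m\equiv1$ modulo $\eta^{p+1}$, which means that $p^2\mid m$.

(2) Here $M=N$. Let $D=\Bbbk[\eps]/(\eps^e)$, with $e$ arbitrary. By Lemma \ref{normal}, the cokernel of $(X+\eps Y)^u$ on $M\otimes D$ is free of rank $um$ over $D$. It is a quotient of the cokernel on $U\otimes D$, which has $um$ generators by Nakayama's lemma. So the two cokernels are equal, and
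\[
U'\subseteq(X+\eps Y)^u(U\otimes D).
\]
Equivalently, $X^{-u}(1+\eps Z)^{-u}U'\subseteq U\otimes D$. Now
\[
(1+\eps Z)^{-u}=(1+\eps Z)^{p-u}(1+\eps^pZ^p)^{-1},
\]
so \eqref{up} holds for every $k\geq0$ whose residue modulo $p$ lies in $[0,p-u]$. Every natural number is the sum of such a $k$ and an element of $[0,v]$. Composing with \eqref{down}, we see that $y$ is $e$-tame for every $e$. Thus $m=0$ by Proposition \ref{det}, contradicting $M\neq0$.\qed

\section{The realization theorems}\label{proofs}

\subsection{Arbitrary rank}
Fix $1\leq u<v\leq p-1$, and let $\Sigma$ be the monoid of realizable types supported in $[u,v]$. Call an integer vector indexed by $[u,v]$ \emph{positive} if all its entries are positive.

\begin{lemma}\label{cone}
Every positive vector has a positive multiple in $\Sigma$.
\end{lemma}

\begin{proof}
Consider Example \ref{periodic} with $u\leq j<v$. For $\delta=p-j$ the value $j+1$ is taken on fewer than $p$ residue classes modulo $\Lambda$. For $\delta=\Lambda-j-1$ the same is true of the value $j$. Since $q\leq p\Lambda$, this rare value occurs fewer than $p^2$ times among any $q$ consecutive integers. Fixing $l_2,\dots,l_n$ and varying $l_1$, we see that it accounts for a proportion less than $p^2/q$ of the blocks.

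Letting $f$ grow, we find for each $i\in[u,v]$ an element $\mathbf b_i\in\Sigma$ such that $q^{-n}\mathbf b_i$ is as close to $[i]$ as we wish. For large $f$, the vectors $q^{-n}\mathbf b_i$ form a basis in which a given positive vector has positive rational coordinates. Clearing denominators proves the lemma.
\end{proof}

\begin{lemma}\label{lattice}
The group generated by $\Sigma$ contains every integer vector indexed by $[u,v]$ whose entries have sum divisible by $p^{2r-2}$.
\end{lemma}

\begin{proof}
Example \ref{periodic} with $f=2$ gives an element of $\Sigma$ with $p^{2r-2}$ blocks. Changing $\sigma(0)$ from $j$ to $j+1$ in that example preserves the hypotheses of Proposition \ref{zigzag}, and alters only the block indexed by $l=0$. So the group also contains $[j+1]-[j]$ for $u\leq j<v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (2) implies (1), and (1) implies (3) by Corollary \ref{SR}. Assume (3). Taking direct sums, it suffices to prove (2) for each component. Components containing $1$ or $p-1$ are covered by Lemma \ref{boundary}. So we may assume that $\mm$ has support $[u,v]$ with $u<v$.

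Put $\mm'=p^{2r-2}\mm$. By Lemma \ref{lattice} we have $\mm'=\mathbf b-\mathbf c$ with $\mathbf b,\mathbf c\in\Sigma$. Choose $k$ so that $k\mm'-\mathbf c$ is positive. By Lemma \ref{cone}, there is $k'\geq1$ with $\mathbf d=k'(k\mm'-\mathbf c)\in\Sigma$. Then
\[
kk'\mm'=\mathbf d+k'\mathbf c\qquad\text{and}\qquad(kk'+1)\mm'=\mathbf d+(k'-1)\mathbf c+\mathbf b
\]
both lie in $\Sigma$. A monoid containing two consecutive positive multiples of $\mm'$ contains all sufficiently large ones.
\end{proof}

\subsection{Rank two}
From now on $r=2$.

\begin{prop}\label{twosizes}
\leavevmode
\begin{enumerate}
\item If $1\leq j\leq p-2$, $a,b\geq2p^2$ and $p^2\mid a+b$, then $a[j]+b[j+1]$ is realizable.
\item Let $\mm$ have support $[u,v]$ with $u<v$. If $m_u,\dots,m_v\geq5p^2$ and their sum is divisible by $p^2$, then $\mm$ is realizable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $q=p^2$ and $c=(a+b)/q$. Choose $\kappa\in[p,2p-1]$ with $(\kappa+1)(p-j)\equiv b\pmod p$, and set
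\[
\alpha=a-\kappa(j+1),\qquad\beta=b-\kappa(p-j).
\]
Both numbers are positive, and $\beta\equiv-j\pmod p$. Let $\sigma$ start with the value $j$, and have successive run lengths
\[
\alpha,\quad\beta,\quad j+1,\quad p-j,\quad j+1,\quad p-j,\quad\dots.
\]
Condition (1) of Proposition \ref{zigzag} holds. From position $\alpha+\beta$ onwards, $\sigma$ has period $p+1$, with one descent in each period. We have
\[
cq-q=\alpha+\beta+\kappa(p+1)-p^2\geq\alpha+\beta,
\]
and $(p-1)(p+1)\leq q$. So condition (2) holds as well. The first $cq$ terms of $\sigma$ consist of $a$ copies of $j$ and $b$ copies of $j+1$, as required.

(2) Put $b_{u-1}=0$. For $j=u,\dots,v-1$ in turn, put $a_j=m_j-b_{j-1}$. If $j<v-1$, choose $b_j\in[2p^2,3p^2-1]$ with $p^2\mid a_j+b_j$. Finally put $b_{v-1}=m_v$. Then $\mm=\sum_j(a_j[j]+b_j[j+1])$, and (1) applies to each summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
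The statement about necessity follows from Corollary \ref{SR} and Theorem \ref{B}(1). For sufficiency we treat each component separately. Components containing $1$ or $p-1$ are covered by Lemma \ref{boundary}, and short components by Proposition \ref{twosizes}(2).

Any other component has at least two elements and weight divisible by $p$. Subtract at most $p-1$ copies of the type from Lemma \ref{slice}, so that the weight becomes divisible by $p^2$. The remaining multiplicities are at least $5p^2$, and Proposition \ref{twosizes}(2) applies.
\end{proof}

We end by showing that the congruence modulo $p^2$ can be destroyed by a nearby component.

\begin{example}\label{seven}
Let $p\geq7$ and $\mathfrak m=(x,y)$. The module
\[
\mathfrak m^{p-2}\big/\bigl(\mathfrak m^{p+2}+\mathfrak m\cdot(x^p,y^p)\bigr)
\]
is $GL(V)$-equivariant, and its monomial basis shows that it has type $[1]+3[3]+(p-3)[4]$. The component $[3,4]$ is short and has weight $p$.

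For $p\leq5$ there are no short intervals with more than one element, and for $p=7$ the only one is $[3,4]$. In the latter case the only other possible components are $\{1\}$ and $\{6\}$. If one of them is present, then this example or its Heller shift can replace Lemma \ref{slice} in the last proof. Thus, for $r=2$ and $p\leq7$, a type whose nonzero multiplicities are at least $6p^2$ is realizable if and only if it satisfies (S) and (R), with one exception: for $p=7$ and support $\{3,4\}$, the condition is $49\mid m_3+m_4$.
\end{example}

\end{document}
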